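\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Garcia-Failde--Zagier identity by differentiating twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Failde and Zagier proved a ``curious identity'' that implies Faber's intersection number conjecture. It says that a certain coefficient, apparently a nonlinear function of a polynomial $P$, is in fact linear in $P$. We prove it by replacing $P$ with $tP$ and showing that the second derivative in $t$ vanishes. The proof uses only the rules of differentiation and the fact that a derivative has no residue. At no extra cost it gives an identity with two independent polynomials, which contains both identities of their paper.
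\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $P(u)=\sum_{a\ge0}c_au^a$ with indeterminate coefficients, put
\[
T_P(v,y)=y+\sum_{r\ge1}\frac1{r!}\Bigl(\frac1y\frac{\partial}{\partial y}\Bigr)^{r-1}
\biggl(\frac{1+y}{y}\cdot\frac{P\bigl(v(1+y)^2\bigr)^r}{v^r}\biggr)
\;\in\;\mathbb Q[v^{\pm1},y^{\pm1}][[c_0,c_1,\dots]].
\]

\subsection*{Known results}
The main theorem of Garcia-Failde and Zagier \cite[Theorem~1]{GZ} states that, for every positive even $N$,
\begin{equation}\label{A}
[v^{N-1}y^{-2}]\Bigl(\frac{T_P(v,y)-T_P(v,-y)}2\Bigr)^{-N}
=-\frac{(2N+1)!}{(N-1)!\,(N+1)!}\,c_N. \tag{A}
\end{equation}
They also proved \cite[Theorem~2]{GZ} that, for every $N\ge1$,
\begin{equation}\label{B}
[v^{N-1}y^{-2}]\Bigl(\frac{T_P(v,y)+y}2\Bigr)^{-N}=-\frac N4\binom{2N+2}{N+1}c_N, \tag{B}
\end{equation}
and they suggested that more general identities of this sort may exist.

Identity \eqref{A} implies a combinatorial identity that Garcia-Failde, Kramer, Lewa\'nski and Shadrin \cite{GKLS} had shown to be equivalent to Faber's intersection number conjecture \cite{F}. Other proofs of that conjecture are due to Getzler--Pandharipande together with Givental \cite{GP,Gi}, Liu--Xu \cite{LX}, Buryak--Shadrin \cite{BS}, Pixton \cite{P}, and Blot--Shadrin--Singh \cite{BSS}. All of these draw on the geometry of moduli spaces.

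The only direct proof of \eqref{A} that we know is the original one. It has five stages:
\begin{enumerate}
\item[(i)] express $T_P(v,\pm y)$ through two branches of an algebraic function, by Lagrange inversion;
\item[(ii)] exchange dependent and independent variables in a one-variable residue;
\item[(iii)] adjoin $\sqrt v$ and construct two successive systems of coordinates from the branches;
\item[(iv)] apply the change-of-variables formula for two-variable residues;
\item[(v)] split the result into three terms, remove one by an antisymmetry, and evaluate the other two.
\end{enumerate}
For \eqref{B} the argument is repeated with different coordinates.

\subsection*{What is new}
We give a simpler, self-contained proof. It yields the following common generalization of \eqref{A} and \eqref{B}.

\begin{theorem}
Let $P(u)=\sum_{a\ge0} c_au^a$ and $Q(u)=\sum_{a\ge0}\tilde c_au^a$ be polynomials with indeterminate coefficients. For every integer $N\ge1$,
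\begin{equation}\label{main}
[v^{N-1}y^{-2}]\Bigl(\frac{T_P(v,y)-T_Q(v,-y)}2\Bigr)^{-N}
=-\frac N2\binom{2N+1}{N}\bigl(c_N+(-1)^N\tilde c_N\bigr).
\end{equation}
\end{theorem}

Taking $Q=P$ and $N$ even gives \eqref{A}. Taking $Q=0$ gives \eqref{B}.

The proof stays in the variables $v,y$ throughout. It needs no algebraic functions, no new coordinates, no change-of-variables formula for residues in one or two variables, and no antisymmetry. Instead, two first-order differential equations show that the terms of degree at least $2$ in $(P,Q)$ are residues of derivatives. The right side of \eqref{main} is then read off from the term $r=1$ in the definition of~$T_P$.

Two of the devices used are classical, and both are proved below in a few lines. The induction at the start of the Lemma is Laplace's way of deriving Lagrange's series. The fact that a Jacobian has no residue, used in \eqref{div}, goes back to Jacobi. Our series $X$ and $Z$ are the squares of the coordinates $W$ and $\widetilde W$ of \cite{GZ}, but we use no result of that paper.

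\section{The proof}

Replace $P,Q$ by $tP,tQ$, so that $t$ records the total degree in the $c_a$ and $\tilde c_a$. All computations take place in the ring
\[
R=K[v^{\pm1},y^{\pm1}][[t]],\qquad K=\mathbb Q[c_0,\tilde c_0,c_1,\tilde c_1,\dots].
\]
Subscripts $t,v,y$ denote partial derivatives. For $f\in R$ write
\[
f'=Df=\frac{f_y}{vy},\qquad \langle f\rangle=[v^{-1}y^{-2}]f\in K[[t]].
\]
Since $f_y$ has no $y^{-1}$ term, $\langle f'\rangle=0$. Put
\[
X=v(1+y^2)+2v\,T_{tP}(v,y),\qquad Z=v(1+y^2)+2v\,T_{tQ}(v,-y).
\]
If $x=v(1+y)^2$, then $x'=2(1+y)/y$, and the definition of $T_{tP}$ becomes
\begin{equation}\label{series}
X=x+\sum_{r\ge1}\frac{t^r}{r!}\,D^{r-1}\bigl(P(x)^rx'\bigr).
\end{equation}

\begin{lemma}
The series $X$ satisfies
\begin{gather}
X_t=P(X)X',\qquad X_{tt}=\bigl(P(X)^2X'\bigr)',\label{eqt}\\
4vX_v=\bigl(X-2tP(X)-v(1-y^2)\bigr)X'.\label{eqv}
\end{gather}
The series $Z$ satisfies the same equations with $Q$ in place of $P$.
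\end{lemma}

\begin{proof}
The equation $U_t=P(U)U'$ is a recursion for the coefficients of the powers of $t$, so it has a unique solution $U\in x+tR$. For every polynomial $\varphi$, the chain rule gives
\begin{equation}\label{step}
\bigl(\varphi(U)U'\bigr)_t=\bigl(\varphi(U)U_t\bigr)'=\bigl(P(U)\varphi(U)U'\bigr)'.
\end{equation}
By induction, $\partial_t^rU=D^{r-1}\bigl(P(U)^rU'\bigr)$ for all $r\ge1$. Hence $U=X$, by Taylor's formula and \eqref{series}. The cases $r=1,2$ are \eqref{eqt}.

In view of \eqref{eqt}, equation \eqref{eqv} says that $EX=XX'$, where
\[
E=4v\,\partial_v+2t\,\partial_t+v(1-y^2)D.
\]
The derivation $E$ clearly commutes with $t\partial_t$. It also commutes with $tD$: their commutator is a derivation that kills $t$ and $v$, and it kills $y^2$ because $E(2t/v)=-4t/v=tD(2-2y^2)$. Applying $E$ to $tX_t=P(X)\,tDX$ therefore shows that $f=EX$ solves
\[
f_t=\bigl(P(X)f\bigr)'.
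\]
So does $f=XX'$, by \eqref{step}. A solution is determined by its value at $t=0$, and there the two agree:
\[
4x+v(1-y^2)x'=2v(1+y)^3/y=xx'.
\]
This proves \eqref{eqv}. The statement for $Z$ follows because the substitution $y\mapsto-y$ commutes with $D$ and fixes $v(1-y^2)$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put
\[
S=\tfrac12\bigl(T_{tP}(v,y)-T_{tQ}(v,-y)\bigr),\qquad H=X-Z=4vS,\qquad p=P(X),\qquad q=Q(Z).
\]
The series $H=4vy+O(t)$ is invertible in $R$, and the quantity to be computed is
\[
\Phi(t)=[v^{N-1}y^{-2}]\,S^{-N}=4^N\langle H^{-N}\rangle .
\]

\smallskip\noindent\emph{Step 1: differentiate twice.}
By \eqref{eqt} we have $H_t=pX'-qZ'$ and $H_{tt}=B'$, where $B=p^2X'-q^2Z'$. Hence
\[
(H^{-N})_{tt}+\bigl(NH^{-N-1}B\bigr)'=N(N+1)H^{-N-2}\bigl(H_t^2-H'B\bigr).
\]
The last factor is
\[
(pX'-qZ')^2-(X'-Z')(p^2X'-q^2Z')=(p-q)^2X'Z'.
\]
Since $\langle f'\rangle=0$ for every $f$, we obtain
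\begin{equation}\label{second}
\Phi_{tt}=4^NN(N+1)\,\bigl\langle H^{-N-2}(p-q)^2X'Z'\bigr\rangle .
\end{equation}

\smallskip\noindent\emph{Step 2: the second derivative vanishes.}
Let $J=H_vZ_y-H_yZ_v=X_vZ_y-X_yZ_v$. Equation \eqref{eqv} for $X$ and for $Z$ gives
\[
4J/y=4v\,(X_vZ'-X'Z_v)=\bigl(H-2t(p-q)\bigr)X'Z'.
\]
Solving for $X'Z'$ with a geometric series, we find
\[
\bigl\langle H^{-N-2}(p-q)^2X'Z'\bigr\rangle
=4\sum_{k\ge0}(2t)^k\,[v^{-1}y^{-1}]\Bigl(H^{-N-3-k}(p-q)^{k+2}J\Bigr).
\]
Now $p-q=P(H+Z)-Q(Z)$ is a polynomial in $H$ and $Z$. So each expression in large parentheses is a finite $K$-linear combination of terms $H^iZ^jJ$ with $i\in\mathbb Z$ and $j\ge0$. Such a term is a sum of derivatives:
\begin{equation}\label{div}
H^iZ^jJ=(GH_v)_y-(GH_y)_v,\qquad\text{where } G=\frac{H^iZ^{j+1}}{j+1}.
\end{equation}
Its coefficient of $v^{-1}y^{-1}$ is therefore zero. By \eqref{second}, $\Phi_{tt}=0$.

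\smallskip\noindent\emph{Step 3: read off the linear term.}
It remains to compute $\Phi$ modulo $t^2$. Directly from the definition of $T_P$,
\[
S^{-N}=y^{-N}-\frac{Nt}{2\,y^{N+2}}\sum_{a\ge0}v^{a-1}
\Bigl(c_a(1+y)^{2a+1}+\tilde c_a(1-y)^{2a+1}\Bigr)+O(t^2).
\]
The monomial $y^{-N}$ is never equal to $v^{N-1}y^{-2}$, and in the sum only $a=N$ contributes. Thus
\[
\Phi(t)=-\frac{Nt}2\binom{2N+1}{N}\bigl(c_N+(-1)^N\tilde c_N\bigr),
\]
which is \eqref{main}.
\end{proof}

\begin{remark}
The same argument shows that $\langle F(X,Z)\rangle$ has degree at most $1$ in $t$ whenever $F$ is a polynomial over $K$ in $X$, $Z$ and $(X-Z)^{-1}$. Indeed, by \eqref{eqt} and the chain rule,
\[
\partial_t^2F-\bigl(F_X\,p^2X'+F_Z\,q^2Z'\bigr)'=-F_{XZ}\,(p-q)^2X'Z',
\]
and Step 2 applies with $F_{XZ}$ in place of $H^{-N-2}$.
\end{remark}

\section{The link with Faber's conjecture}

The proof of the Theorem is complete. For the reader's convenience we recall how it is applied; this deduction is that of \cite[\S1]{GZ}.

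By \cite{GKLS}, Faber's intersection number conjecture is equivalent to the following statement. For all $g,n\ge2$ and all integers $a_1,\dots,a_n\ge0$ with sum $2g-3+n$,
\begin{equation}\label{faber}
\sum_{k=1}^n\frac{(-1)^k(2g-3+k)!}{k!}
\sum_{\substack{I_1\sqcup\dots\sqcup I_k=\{1,\dots,n\}\\ I_1,\dots,I_k\ne\emptyset}}\;
\sum_{\substack{d_1,\dots,d_k\ge0\\ d_1+\dots+d_k=g-2+n}}\;\prod_{j=1}^k b(I_j,d_j)=0.
\end{equation}
Here
\[
b(I,d)=\binom{2a_I+1}{2d}\prod_{m=1}^{|I|-1}(2d+1-2m),\qquad a_I=\sum_{i\in I}a_i .
\]

To deduce \eqref{faber}, take $N=2g-2$ and $P(u)=\sum_i\varepsilon_iu^{a_i}$ in \eqref{A}, where the $\varepsilon_i$ are commuting variables with $\varepsilon_i^2=0$. Write $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. Then $P(u)^r/r!=\sum_{|I|=r}\varepsilon_Iu^{a_I}$, so
\[
\frac{T_P(v,y)-T_P(v,-y)}2
=y\Bigl(1+\sum_{I\ne\emptyset}\sum_{d\ge0}\varepsilon_I\,b(I,d)\,v^{a_I-|I|}y^{2d-2|I|}\Bigr).
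\]
Expand the $(-N)$th power by the binomial theorem. The coefficient of $\varepsilon_1\cdots\varepsilon_n\,v^{N-1}y^{-2}$ is the left side of \eqref{faber} divided by $(2g-3)!$. It vanishes for $n\ge2$, because the right side of \eqref{A} is linear in the $\varepsilon_i$.

\begin{thebibliography}{9}

\bibitem{BSS} X.~Blot, S.~Shadrin and I.~J.~Singh, \emph{Faber's socle intersection numbers via Gromov--Witten theory of elliptic curve}, Bull. London Math. Soc. \textbf{57} (2025), 2698--2707; arXiv:2502.02297.

\bibitem{BS} A.~Buryak and S.~Shadrin, \emph{A new proof of Faber's intersection number conjecture}, Adv. Math. \textbf{228} (2011), 22--42; arXiv:0912.5115.

\bibitem{F} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of Curves and Abelian Varieties, Vieweg, 1999, 109--129.

\bibitem{GKLS} E.~Garcia-Failde, R.~Kramer, D.~Lewa\'nski and S.~Shadrin, \emph{Half-spin tautological relations and Faber's proportionalities of kappa classes}, SIGMA \textbf{15} (2019), 080; arXiv:1902.02742.

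\bibitem{GZ} E.~Garcia-Failde and D.~Zagier, \emph{A curious identity that implies Faber's conjecture}, arXiv:2101.02187 (2021).

\bibitem{GP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998), 701--714.

\bibitem{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{LX} K.~Liu and H.~Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. \textbf{83} (2009), 313--335; arXiv:0803.2204.

\bibitem{P} A.~Pixton, \emph{The tautological ring of the moduli space of curves}, Ph.D. thesis, Princeton University, 2013.

\end{thebibliography}

\end{document}
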